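\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb,amsthm}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Scattering for infinitely many fermions]{Scattering below the Lieb--Thirring threshold in the cubic NLS system for infinitely many fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $i\partial_t\gamma=[-\Delta\mp\rho_\gamma,\gamma]$ on $\R^3$ for density matrices that satisfy the Pauli principle $0\le\gamma\le1$ and have finite kinetic energy. In the focusing case, Hong, Kwon and Yoon showed that the optimizer of a Lieb--Thirring inequality sets the threshold for global existence.

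We prove that every solution below this threshold scatters, and that in the defocusing case every solution scatters. No symmetry is assumed, the number of particles $\Tr\gamma$ may be infinite, and the spacetime bounds depend only on the energy. The proof follows the scheme of Dodson--Murphy and Arora, which combines a scattering criterion with a Morawetz estimate. Both ingredients have to be proved without a conserved mass, and the Pauli principle takes its place.
\end{abstract}

\maketitle

\section{Introduction}

Consider the Cauchy problem for countably many coupled Schr\"odinger equations
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu_j+\Delta u_j+\sigma\Big(\sum_{k}|u_k|^2\Big)u_j=0,\qquad j\in\mathbb N,\ t\in\R,\ x\in\R^3,\\
u_j(0)=u_{0,j}\in H^1(\R^3),
\end{cases}
\end{equation}
where $\sigma=1$ (focusing) or $\sigma=-1$ (defocusing). We view $u=(u_j)$ as a function with values in $\ell^2$. We write $|u|$ for its pointwise norm and $\|u\|_r$ for its norm in $L^r(\R^3;\ell^2)$. The density matrix $\gamma_u=\sum_j|u_j\rangle\langle u_j|$ solves
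$$
i\partial_t\gamma=[-\Delta-\sigma\rho_\gamma,\gamma],\qquad \rho_\gamma(x)=\gamma(x,x),
$$
which is a mean-field model for fermions with a contact interaction. Set
$$
\|u\|_{\op}=\|\gamma_u\|^{1/2}=\sup\Big\{\Big\|\sum_jc_ju_j\Big\|_{L^2}:\ c\text{ finitely supported},\ \|c\|_{\ell^2}\le1\Big\}.
$$
The Pauli principle is the condition $\|u\|_\op\le1$, and the energy space is
$$
\X=\{u:\ \|u\|_\op\le1,\ \|\nabla u\|_2<\infty\}.
$$
Every operator $0\le\gamma\le1$ with $\Tr(-\Delta\gamma)<\infty$ equals $\gamma_u$ for some $u\in\X$: take $u_j=\gamma^{1/2}e_j$ for an orthonormal basis $(e_j)$. The mass, or number of particles, $\|u\|_2^2=\Tr\gamma_u$ may be infinite. For example, $\X$ contains infinite orthonormal systems made of disjoint bumps of diameters $2^j$.

Solutions conserve $\|u\|_\op$ and the energy
$$
E[u]=\frac12\|\nabla u\|_2^2-\frac\sigma4\|u\|_4^4 .
$$
With $F(u)=|u|^2u$, the integral form of \eqref{NLS} is
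\begin{equation}\label{duhamel}
u(t)=e^{it\Delta}u_0+i\sigma\int_0^te^{i(t-s)\Delta}F(u(s))\,ds .
\end{equation}
We say that a global solution \emph{scatters} if there are $u_\pm\in\X$ such that
\begin{equation}\label{scat}
\lim_{t\to\pm\infty}\|\nabla(u(t)-e^{it\Delta}u_\pm)\|_2=0 .
\end{equation}
In that case $|\nabla|(\gamma_{u(t)}-e^{it\Delta}\gamma_{u_\pm}e^{-it\Delta})|\nabla|\to0$ in trace norm.

For a single equation, let $Q$ be the ground state of $-Q+\Delta Q+Q^3=0$. The next result is due to Holmer and Roudenko \cite{HR} for radial data and to Duyckaerts, Holmer and Roudenko \cite{DHR} in general. Both proofs use the concentration-compactness method of Kenig and Merle \cite{KM}.

\begin{theorem}[\cite{HR,DHR}]\label{HR}
Let $u_0\in H^1(\R^3;\mathbb C)$ satisfy $\|u_0\|_2^2E[u_0]<\|Q\|_2^2E[Q]$ and $\|u_0\|_2\|\nabla u_0\|_2<\|Q\|_2\|\nabla Q\|_2$. Then the solution of the focusing cubic NLS is global and scatters in $H^1$.
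\end{theorem}

Dodson and Murphy \cite{DM17,DM18} reproved this from a scattering criterion of Tao \cite{Tao} and a Morawetz estimate. Arora \cite{A} carried the radial argument to inter-critical powers and to the generalized Hartree equation. Masaki and Tsukuda \cite{MT} extended Theorem \ref{HR} to a class of finite cubic systems, again under a condition on the product of mass and energy.

Such a condition fails when there are many particles. For fermions the Gagliardo--Nirenberg inequality is replaced by the Lieb--Thirring inequality
\begin{equation}\label{LT4}
\|u\|_4^4\le C_*\|u\|_\op\|\nabla u\|_2^3,
\end{equation}
where $C_*$ denotes the best constant. Define
$$
K_*=\Big(\frac4{3C_*}\Big)^2,\qquad E_*=\frac{K_*}6=\max_{K>0}\Big(\frac K2-\frac{C_*}4K^{3/2}\Big).
$$
Hong, Kwon and Yoon \cite{HKY} proved that $C_*$ is attained. A rescaled optimizer is a stationary density matrix with energy $E_*$ and $\Tr(-\Delta\gamma)=K_*$. Below the energy $E_*$ they established a dichotomy between global existence and finite time blow-up. To our knowledge it has remained open whether the global solutions scatter, even when the number of particles is finite. (The scattering results for infinitely many fermions in \cite{LS,CHP2} concern a different regime, namely small perturbations of homogeneous equilibria.)

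The purpose of this work is to settle this question in the whole energy space.

\begin{theorem}[Scattering, focusing case]\label{main1}
Let $\sigma=1$ and let $u_0\in\X$ satisfy
$$
E[u_0]<E_*\qquad\text{and}\qquad\|\nabla u_0\|_2^2<K_* .
$$
Then the solution of \eqref{NLS} is global and scatters, and
\begin{equation}\label{bound}
\|u\|_{L^{10}_{t,x}(\R\times\R^3)}+\|\nabla u\|_{L^4_tL^3_x(\R\times\R^3)}\le C(E[u_0]).
\end{equation}
If $\|u_0\|_2<\infty$, then also $\|u(t)-e^{it\Delta}u_\pm\|_2\to0$ as $t\to\pm\infty$.
\end{theorem}

\begin{theorem}[Scattering, defocusing case]\label{main2}
If $\sigma=-1$, the same conclusions hold for every $u_0\in\X$.
\end{theorem}

\begin{remark}
The scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ removes the normalization $\|u_0\|_\op\le1$. The hypotheses of Theorem \ref{main1} then read $\|u_0\|_\op^2E[u_0]<E_*$ and $\|u_0\|_\op^2\|\nabla u_0\|_2^2<K_*$. They have the form of those in Theorem \ref{HR}, with the trace of $\gamma$ replaced by its operator norm. The stationary state of \cite{HKY} does not scatter, so the strict inequalities cannot both be relaxed. That state plays no role in our proofs.
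\end{remark}

\begin{remark}
For finite mass, defocusing scattering can be proved as for a single equation, with bounds that depend on the mass. What is new in Theorem \ref{main2} is the case of infinite mass and the uniformity of \eqref{bound} in the number of particles. For infinite mass we do not claim that the individual components converge in $L^2$.
\end{remark}

We follow the plan of \cite{DM17,A}. A Morawetz estimate shows that the potential energy is small on long time intervals, and a criterion converts this into scattering. As in Arora's treatment of the Hartree equation, we keep the gradient as the lower bound for the virial and only afterwards decide which norm it should control. A ball of radius $R$ can now hold about $R^{6/5}$ particles, and this changes the argument in three places.
\begin{itemize}
\item The density of a free wave at frequency $\lambda$ is $O(1)$ in the critical space $L^2_tL^3_x$, with no gain as $\lambda\to0$, so these bounds cannot be summed. We prove that such a density acts weakly on waves of higher frequency (Lemma \ref{stri}(iii)). The starting point is a Hilbert--Schmidt estimate of the kind used in \cite{KlM,CHP1}.
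\item We use the interaction Morawetz functional of \cite{CKSTT1}, truncated in frequency as in \cite{CKSTT2}. The truncation errors force the weight to have bounded gradient, so its Hessian is nearly of rank two at large distances. We therefore need the virial in two directions alone to be coercive up to the sharp threshold. This phenomenon was found for other equations by Inui, Komada and Nishimura \cite{IN,IKN}, building on Pausader \cite{P}; Lemma \ref{coer} is a version for \eqref{LT4}. A focusing problem with infinite mass is also treated by Su and Zhao \cite{SZ}, for the quintic NLS.
\item We localize and apply local Galilean boosts as in \cite{DM18}, but the localization error is no longer small. We use pairs of balls whose radius grows with their distance. When one ball holds many particles, the Pauli principle gives it enough kinetic energy to absorb the error, in the spirit of the local exclusion principle of \cite{LuS}. The remaining error is small on average over the scale of the weight.
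\end{itemize}

The paper is organized as follows. Section \ref{pre} contains the Strichartz estimates, the local theory and the scattering criterion (Lemma \ref{crit}). Section \ref{var} contains the coercivity estimates. In Section \ref{proofs} we derive the Morawetz estimate (Proposition \ref{mor}) and the energy evacuation (Proposition \ref{evac}), and prove the theorems.

\section{Preliminaries}\label{pre}

Operators act on systems componentwise. The Sobolev, Bernstein, dispersive and Strichartz inequalities hold for $\ell^2$-valued functions; see \cite{C} for the scalar case. A pair $(q,r)$ is admissible if $\frac2q+\frac3r=\frac32$ and $q>2$.

Fix a smooth radial $0\le\psi\le1$, equal to $1$ on $|\xi|\le1$ and supported in $|\xi|\le2$. Let $P_{\le\lambda}$ have symbol $\psi(\xi/\lambda)$, and put $P_{>\lambda}=1-P_{\le\lambda}$ and $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$. Sums over frequencies are dyadic. For a bounded operator $S$ on $L^2(\R^3)$,
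\begin{equation}\label{pauli}
\|Sf\|_\op\le\|S\|\,\|f\|_\op,\qquad\|f\|_\op\le\|f\|_2,\qquad\|P_{\le\lambda}f\|_\infty\lesssim\lambda^{3/2}\|f\|_\op .
\end{equation}
The last bound is Bessel's inequality $\sum_j|\langle f_j,g\rangle|^2\le\|f\|_\op^2\|g\|_{L^2}^2$, applied to translates of the kernel of $P_{\le\lambda}$. We recall the Lieb--Thirring inequality \cite{LT}
\begin{equation}\label{LT}
\|f\|_{10/3}^{10/3}\lesssim\|f\|_\op^{4/3}\|\nabla f\|_2^2 .
\end{equation}
Together with $\|f\|_6\lesssim\|\nabla f\|_2$, it gives \eqref{LT4} and controls $\|f\|_r$ on $\X$ for $\frac{10}3\le r\le6$.

\begin{lemma}[Strichartz estimates for fermions]\label{stri}
Let $f,g\in L^2(\R^3;\ell^2)$.
\begin{enumerate}
\item[(i)] We have $\|e^{it\Delta}g\|_{L^4_tL^3_x}\lesssim\|g\|_2^{5/6}\|g\|_\op^{1/6}$.
\item[(ii)] If $\hat g$ is supported in $|\xi|\le2\lambda$, then
$$
\|e^{it\Delta}g\|_{L^4_tL^6_x}\lesssim\lambda^{1/2}\|g\|_2^\beta\|g\|_\op^{1-\beta},\qquad\tfrac12\le\beta\le1 .
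$$
\item[(iii)] If moreover $\hat f$ is supported in $|\xi|\ge\mu/2$ and $\lambda\le\mu/4$, then
$$
\iint|e^{it\Delta}g|^2|e^{it\Delta}f|^2\,dx\,dt\lesssim\Big(\frac\lambda\mu\Big)^{1/6}\lambda\|g\|_2\|g\|_\op\|f\|_2^2 .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=|e^{it\Delta}g|^2$. Frank, Lewin, Lieb and Seiringer \cite[Theorem 1]{FLLS} proved that $\|\rho\|_{L^p_tL^q_x}$ is bounded by a constant times the Schatten norm of $\gamma_g$ of exponent $\frac{2q}{q+1}$, when $1<q\le\frac53$ and $\frac2p+\frac3q=3$. Take $(p,q)=(2,\frac32)$. The Schatten norm of exponent $\frac65$ is at most $(\Tr\gamma_g)^{5/6}\|\gamma_g\|^{1/6}$, which gives (i).

For (ii), let $\Gamma(\eta,k)=\sum_j\hat g_j(\eta+\frac k2)\overline{\hat g_j(\eta-\frac k2)}$. It is supported in $|\eta|\le2\lambda$, $|k|\le4\lambda$, and $\|\Gamma\|_{L^2}\lesssim\|\gamma_g\|_{\mathrm{HS}}\le\|g\|_2\|g\|_\op$. The spatial Fourier transform of $\rho$ is
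\begin{equation}\label{rhohat}
\hat\rho(t,k)=c\int e^{-2it\eta\cdot k}\,\Gamma(\eta,k)\,d\eta .
\end{equation}
Apply Plancherel's theorem in $t$ and the Cauchy--Schwarz inequality on the planes $\eta\cdot k=\text{const}$. This gives $|k|\int|\hat\rho(t,k)|^2dt\lesssim\lambda^2\int|\Gamma(\eta,k)|^2d\eta$, and therefore
\begin{equation}\label{HS}
\|\rho\|_{L^2_t\dot H^{1/2}_x}\lesssim\lambda\|g\|_2\|g\|_\op .
\end{equation}
The embedding $\dot H^{1/2}\subset L^3$ gives (ii) for $\beta=\frac12$. The other values follow from $\|g\|_\op\le\|g\|_2$.

For (iii), write $f=\sum_Qf_Q$, where $\hat f_Q$ is the restriction of $\hat f$ to a cube $Q$ of a grid of side $\lambda$. Let $n_Q=|e^{it\Delta}f_Q|^2$. Since $\rho\ge0$ and $\hat\rho$ is supported in $|k|\le4\lambda$, only nearby cubes interact, and
$$
\iint\rho\,|e^{it\Delta}f|^2\lesssim\sum_Q\iint\rho\,n_Q .
$$
Let $\xi_Q$ be the center of $Q$; we may assume $|\xi_Q|\ge\mu/4$. By \eqref{rhohat}, the spacetime Fourier transform of $\rho$ is supported in $|\tau|\le4\lambda|k|$. In the same way, that of $n_Q$ is supported in $|\tau+2\xi_Q\cdot k|\le2\lambda|k|$. Hence only frequencies in the cone $\Omega=\{k:|\xi_Q\cdot k|\le3\lambda|k|\}$ contribute to $\iint\rho\,n_Q$.

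This cone has solid angle $O(\lambda/\mu)$, so the norm of $1_\Omega|k|^{-1/2}$ in $L^{6,\infty}$ is $O((\lambda/\mu)^{1/6})$. The H\"older and Hausdorff--Young inequalities in Lorentz spaces give
$$
\big\|1_\Omega|k|^{-1/2}\hat n_Q\big\|_{L^2_tL^2_k}\lesssim(\lambda/\mu)^{1/6}\|n_Q\|_{L^2_tL^{3/2}_x}\lesssim(\lambda/\mu)^{1/6}\|f_Q\|_2^2 .
$$
Combine this with \eqref{HS} and sum over $Q$.
\end{proof}

To transfer these estimates to nonlinear waves we use the space of functions of bounded $2$-variation, as in \cite{KT,HHK}. For a continuous $f:J\to L^2(\R^3;\ell^2)$, let
$$
\|f\|_{V(J)}=\sup_J\|f(t)\|_2+\sup_{t_0<\dots<t_m}\Big(\sum_i\|e^{-it_i\Delta}f(t_i)-e^{-it_{i-1}\Delta}f(t_{i-1})\|_2^2\Big)^{1/2}.
$$
An \emph{atom} is a function $\phi=\sum_I1_I(t)e^{it\Delta}\phi_I$, where $I$ runs over a finite partition of $J$ into intervals and $\sum_I\|\phi_I\|_2^2\le1$. By duality,
\begin{equation}\label{dual}
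\Big\|\int_{t_0}^te^{i(t-s)\Delta}G(s)\,ds\Big\|_{V(J)}\lesssim\sup_{\phi\text{ atom}}\Big|\int_J\int G\cdot\bar\phi\,dx\,dt\Big| .
\end{equation}
Atoms are bounded in every admissible $L^q_tL^r_x$. Thus the left side of \eqref{dual} is also $\lesssim\|G\|_{L^{q'}_tL^{r'}_x}$.

\begin{lemma}[Transference]\label{transfer}
Let $J$ be compact and $\|f\|_{V(J)}\le A$. Then $f=\sum_{n\ge0}f_n$, where $f_n=\sum_I1_Ie^{it\Delta}g_{n,I}$ has $O(4^n)$ steps and
$$
\|g_{n,I}\|_2\lesssim2^{-n}A,\qquad\|g_{n,I}\|_\op\le2\sup_J\|f\|_\op .
$$
The $g_{n,I}$ inherit any restriction on the Fourier support of $f$. Consequently, $\|f\|_{L^q_tL^r_x}\lesssim A$ for admissible $(q,r)$. If $\sup_J\|f\|_\op\lesssim1$, then
\begin{equation}\label{V1}
\|f\|_{L^4_tL^3_x}\lesssim A^{5/6}.
\end{equation}
If in addition $\hat f(t)$ is supported in $|\xi|\le2\lambda$, then
\begin{equation}\label{V2}
\|f\|_{L^4_tL^6_x}\lesssim_\beta\lambda^{1/2}A^\beta,\qquad\tfrac12<\beta\le1 .
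\end{equation}
\end{lemma}

\begin{proof}
Let $g=e^{-it\Delta}f$. Starting from the left endpoint of $J$, stop each time $g$ has moved by $2^{-n}A$ since the previous stop. There are at most $4^n$ further stops. Let $h_n(t)$ be the value of $g$ at the last stop not later than $t$, so that $\|g-h_n\|_2\le2^{-n}A$. Take $f_0=e^{it\Delta}h_0$ and $f_n=e^{it\Delta}(h_n-h_{n-1})$.

If free waves have $L^q_tL^r_x$ norm at most $B\|g_{n,I}\|_2^\beta$, then $f_n$ has norm $\lesssim B\,4^{n/q}(2^{-n}A)^\beta$. This is summable when $\beta>2/q$. Now apply the Strichartz estimates and Lemma \ref{stri}.
\end{proof}

In the rest of this section, $K$ is an upper bound for $\|\nabla u(t)\|_2$, and implicit constants may depend on $K$.

\begin{lemma}[Local theory]\label{lwp}
Let $u_0\in\X$ and $\|\nabla u_0\|_2\le K$. There are $T=T(K)>0$ and a unique solution $u\in C([-T,T];\dot H^1)$ of \eqref{duhamel} with values in $\X$. It conserves $\|u\|_\op$, $\|u\|_2$ and $E[u]$, and on $[-T,T]$
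\begin{equation}\label{local}
\|F(u)\|_{L^1_tL^2_x}+\|\nabla F(u)\|_{L^{8/5}_tL^{4/3}_x}+\|\nabla u\|_V\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{LT}, $e^{it\Delta}u_0$ is bounded in $L^4\cap L^6$. Write $u=e^{it\Delta}u_0+z$. We have
\begin{gather*}
\|F(u)\|_{L^1_tL^2_x}\lesssim T\|u\|_{L^\infty_tL^6_x}^3,\qquad
\|\nabla F(u)\|_{L^{8/5}_tL^{4/3}_x}\lesssim T^{1/4}\|u\|_{L^\infty_tL^4_x}^2\|\nabla u\|_{L^{8/3}_tL^4_x},\\
\|F(u)-F(\tilde u)\|_{L^{8/5}_tL^{4/3}_x}\lesssim T^{1/4}\big(\|u\|_{L^\infty_tL^4_x}^2+\|\tilde u\|_{L^\infty_tL^4_x}^2\big)\|u-\tilde u\|_{L^{8/3}_tL^4_x}.
\end{gather*}
For small $T$, the Duhamel map for $z$ is therefore a contraction on the unit ball of $L^\infty_tH^1_x\cap L^{8/3}_tW^{1,4}_x$, with the metric of $L^\infty_tL^2_x\cap L^{8/3}_tL^4_x$. These bounds give \eqref{local}. They also give uniqueness, since $z\in L^\infty_tH^1_x$ for any solution.

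Each finite combination $\sum c_ju_j$ lies in $C_tH^1_x$ and solves a linear Schr\"odinger equation with the real potential $\sigma|u|^2\in L^\infty_tL^3_x$. Its $L^2$ norm is thus conserved, and so are $\|u\|_\op$ and $\|u\|_2$.

Finally, let $u_N=P_{\le N}u$ and $D_N=F(u_N)-P_{\le N}F(u)$. Then
$$
\Big|\frac d{dt}E[u_N]\Big|\le\|\nabla D_N\|_{4/3}\|\nabla u_N\|_4+\|D_N\|_2\|F(u)\|_2 .
$$
The right side tends to zero in $L^1_t$ as $N\to\infty$, so the energy is conserved.
\end{proof}

The next lemma is the main step towards the scattering criterion.

\begin{lemma}\label{small}
There is $\eps=\eps(K)>0$ with the following property. Let $u$ be a solution on $J=[t_0,t_1]$ with values in $\X$ and $\|\nabla u\|_2\le K$, and let $v(t)=e^{i(t-t_0)\Delta}u(t_0)$. If $\sup_J\|v(t)\|_4\le\eps$, then $\|\nabla u\|_{V(J)}\lesssim1$.
\end{lemma}

\begin{proof}
All spacetime norms are taken over $J\times\R^3$. Put $z=u-v$, so that $\|z\|_\op\le2$, and
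$$
Z=\|\nabla z\|_V+\sup_{\nu\le1}\nu^{7/8}\|P_\nu z\|_V .
$$
By \eqref{dual} and \eqref{local}, $Z$ is finite, depends continuously on $t_1$, and vanishes for $t_1=t_0$. It suffices to prove that, for some $a>0$,
\begin{equation}\label{boot}
Z\le1\quad\Longrightarrow\quad Z\lesssim\eps^{2a}+Z^{10/9}.
\end{equation}
Assume $Z\le1$, and define
$$
v^*=\sum_\lambda|P_\lambda v|,\qquad z^*=\sum_\lambda|P_\lambda z|,\qquad u^*=v^*+z^* .
$$
Then $|u|\le u^*$ and $|P_{\le\nu}u|\le u^*$ for every dyadic $\nu$.

\smallskip\noindent\emph{Step 1: the nonlinear part.}
We use \eqref{V2} with $\beta=\frac59$ for $\lambda\le1$ and with $\beta=1$ for $\lambda>1$. This gives
\begin{equation}\label{zstar}
\|z^*\|_{L^4_tL^6_x}\lesssim\sum_{\lambda\le1}\lambda^{1/72}Z^{5/9}+\sum_{\lambda>1}\lambda^{-1/2}Z\lesssim Z^{5/9}.
\end{equation}

\smallskip\noindent\emph{Step 2: the free part.}
Let $\mu\le1$ and let $\hat f(t)$ be supported in $|\xi|\ge\mu/2$. We claim that
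\begin{equation}\label{vstar}
\|v^*f\|_{L^2_{t,x}}\lesssim\eps^a\big(\mu^{-1/100}\|f\|_{L^4_tL^3_x}+\mu\|f\|_V\big).
\end{equation}
The same bound holds for atoms with this Fourier support, with both norms of $f$ replaced by $1$.

Let $b_\lambda=\|P_\lambda v\|_{L^4_tL^6_x}$. Since $\|P_\lambda v\|_2\lesssim\lambda^{-1}$, Lemma \ref{stri}(ii) gives $b_\lambda\lesssim1$. The Bernstein and Strichartz inequalities give
$$
b_\lambda\le\|P_\lambda v\|_{L^\infty_{t,x}}^{1/4}\|P_\lambda v\|_{L^3_tL^{9/2}_x}^{3/4}\lesssim(\lambda^{3/4}\eps)^{1/4}(\lambda^{-5/6})^{3/4}=\eps^{1/4}\lambda^{-7/16}.
$$
Set $\lambda_0=\eps^{1/4}\mu^{25}\le\mu/4$. For any fixed $\theta\in(0,1]$,
$$
\sum_{\lambda\ge\lambda_0}\big\||P_\lambda v|f\big\|_{L^2_{t,x}}\le\sum_{\lambda\ge\lambda_0}b_\lambda\|f\|_{L^4_tL^3_x}\lesssim\big(\eps^{9/64}\mu^{-175/16}\big)^\theta\|f\|_{L^4_tL^3_x}.
$$
We take $\theta=1/1100$, so that the power of $\mu$ is acceptable.

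For $\lambda<\lambda_0$, decompose $f=\sum f_n$ by Lemma \ref{transfer}. Lemma \ref{stri}(iii) on each step, and H\"older's inequality, give respectively
$$
\big\||P_\lambda v|f_n\big\|_{L^2_{t,x}}\lesssim(\lambda/\mu)^{1/12}\|f\|_V,\qquad
\big\||P_\lambda v|f_n\big\|_{L^2_{t,x}}\lesssim b_\lambda2^{-n/2}\|f\|_V .
$$
Take the geometric mean and sum over $n$ and over $\lambda<\lambda_0$. The result is $\lesssim(\lambda_0/\mu)^{1/24}\|f\|_V=\eps^{1/96}\mu\|f\|_V$. This proves \eqref{vstar}. For an atom, Lemma \ref{stri}(iii) applies directly.

\smallskip\noindent\emph{Step 3: conclusion.}
For $\mu\le1$ we have $\|P_\mu u\|_V\lesssim\mu^{-1}$ and $\|P_\mu u\|_\op\le1$. Hence \eqref{V1} gives
$$
\|P_\mu u\|_{L^4_tL^3_x}\lesssim\mu^{-5/6},\qquad\|\nabla P_\mu u\|_{L^4_tL^3_x}\lesssim\mu^{1/6}.
$$
The functions $P_{>1}u$ and $\nabla P_{>1}u$ are bounded in $V$. Let $\delta=\eps^a+Z^{5/9}$. We apply \eqref{zstar} and \eqref{vstar} to each of these pieces and sum. For $\nu\le1$ and any atom $\phi$, we obtain
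\begin{align*}
\|u^*\nabla u\|_{L^2_{t,x}}&\lesssim\delta,&\|u^*P_{>\nu/16}u\|_{L^2_{t,x}}&\lesssim\delta\,\nu^{-5/6-1/100},\\
\|u^*P_{>1}\phi\|_{L^2_{t,x}}&\lesssim\delta,&\|u^*P_\nu\phi\|_{L^2_{t,x}}&\lesssim\delta\,\nu^{-1/100}.
\end{align*}
Since $|\nabla F(u)|\lesssim(u^*)^2|\nabla u|$, \eqref{dual} yields $\|\nabla P_{>1}z\|_V\lesssim\delta^2$. Next, $P_\nu F(P_{\le\nu/16}u)=0$ and
$$
|F(u)-F(P_{\le\nu/16}u)|\lesssim(u^*)^2|P_{>\nu/16}u| .
$$
So \eqref{dual} also yields
$$
\|P_\nu z\|_V\lesssim\delta^2\nu^{-5/6-1/50}\le\delta^2\nu^{-7/8}.
$$
Summing over $\nu\le1$, we get $\|\nabla P_{\le1}z\|_V\lesssim\delta^2$. Thus $Z\lesssim\delta^2$, which is \eqref{boot}.
\end{proof}

\begin{lemma}[Scattering criterion]\label{crit}
There are $\eta,\tau>0$, depending only on $K$, with the following property. Let $u$ be a solution on $[0,\infty)$ with values in $\X$ and $\|\nabla u\|_2\le K$. Suppose that, for some $L$, every interval of length $L$ in $[0,\infty)$ contains an interval $I$ of length $\tau$ such that
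\begin{equation}\label{cond}
\int_I\|u(t)\|_4^3\,dt\le\eta .
\end{equation}
Then $\|\nabla u\|_{V([0,\infty))}\le C(K,L)$, and $u$ scatters forward in time.
\end{lemma}

\begin{proof}
Let $N\ge1$ and $h(t)=\|P_{\le N}e^{it\Delta}u_0\|_{10}$. By the Strichartz and Bernstein inequalities, $\|h\|_{L^{10}(\R)}\lesssim1$ and $h$ has Lipschitz constant $O(N^{11/5})$. So the set $\{h>\eta\}$ is covered by at most $n_0=n_0(K,N,\eta)$ unit intervals. The rest of $[0,\infty)$ consists of at most $n_0+1$ intervals, on which $h\le\eta$.

Let $J$ be one of the latter, and suppose that it is longer than $L$. Within distance $L$ of its left endpoint, choose $I=[T-\tau,T]\subset J$ satisfying \eqref{cond}. Put
$$
v(t)=e^{i(t-T)\Delta}u(T)=e^{it\Delta}u_0+i\sigma\Big(\int_0^{T-\tau}+\int_{T-\tau}^T\Big)e^{i(t-s)\Delta}F(u(s))\,ds .
$$
Let $t\in J$ with $t\ge T$. We have $\|F(u)\|_{10/9}\lesssim1$ by \eqref{LT}, so the dispersive estimate bounds the first integral in $L^{10}$ by
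$$
C\int_0^{T-\tau}(t-s)^{-6/5}\,ds\lesssim\tau^{-1/5}.
$$
For the second integral, Bernstein's inequality gives $\|P_{\le N}e^{i(t-s)\Delta}F(u)\|_{10}\lesssim N^2\|u\|_4^3$. Interpolating between $L^{10/3}$ and $L^{10}$, we find
$$
\|v(t)\|_4\lesssim N^{-1/4}+\|P_{\le N}v(t)\|_{10}^{1/4}\lesssim N^{-1/4}+\big(\tau^{-1/5}+N^2\eta\big)^{1/4}.
$$
Choose $N$ and $\tau$ large, and then $\eta$ small, so that $\|v(t)\|_4\le\eps(K)$. Lemma \ref{small} bounds $\|\nabla u\|_V$ on $J\cap[T,\infty)$.

The remaining times form at most $2n_0+1$ intervals of length at most $L+1$, and there we use \eqref{local}. This proves the bound in $V([0,\infty))$.

A function of finite $2$-variation has a limit at infinity, so $e^{-it\Delta}u(t)$ converges in $\dot H^1$ to some $u_+$. Fatou's lemma, applied to finite combinations of the components, shows that $\|u_+\|_\op\le1$.
\end{proof}

\section{Variational analysis}\label{var}

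\subsection{Coercivity in two directions}
Dilations along the axes of an orthonormal frame with determinant one are unitary on $L^2$, so they preserve $\|f\|_\op$ and $\|f\|_4$. Optimizing \eqref{LT4} over these dilations gives, in any orthonormal frame,
\begin{equation}\label{aniso}
\|f\|_4^4\le\frac4{\sqrt{2E_*}}\,\|\partial_1f\|_2\|\partial_2f\|_2\|\partial_3f\|_2,\qquad f\in\X .
\end{equation}

\begin{lemma}\label{trap}
Under the hypotheses of Theorem \ref{main1} or Theorem \ref{main2}, the solution is global and
\begin{equation}\label{dir}
\|\partial_eu(t)\|_2^2\le2E[u_0]\qquad\text{for all }t\in\R\text{ and all unit vectors }e .
\end{equation}
\end{lemma}

\begin{proof}
This is clear for $\sigma=-1$. Let $\sigma=1$, and let $f\in\X$ satisfy $E[f]<E_*$ and $\|\nabla f\|_2^2<K_*$. Choose a frame with $e_3=e$, and set
$$
\alpha^2=\frac{\|\partial_3f\|_2^2}{2E_*},\qquad\beta=\frac{\|\partial_1f\|_2^2+\|\partial_2f\|_2^2}{4E_*},\qquad\alpha\ge0 .
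$$
Then $\alpha^2+2\beta<3$, and \eqref{aniso} gives
$$
E[f]/E_*\ge\alpha^2+2\beta(1-\alpha).
$$
If $\alpha\ge1$, then $\beta<1$, and the right side is at least $\alpha^2-2(\alpha-1)\ge1$. This is impossible. So $\alpha<1$, and hence $\alpha^2\le E[f]/E_*$, which is \eqref{dir} for $f$.

In particular $\|\nabla f\|_2^2\le6E[f]<K_*$. By energy conservation and continuity in time, the hypotheses persist along the flow. Lemma \ref{lwp} then gives global existence.
\end{proof}

For a real symmetric matrix $A$, write
$$
t_A[f]=\sum_{k,l}A_{kl}\Re(\partial_k\bar f\cdot\partial_lf),\qquad T_A[f]=\int t_A[f]\,dx .
$$

\begin{lemma}\label{coer}
Let $f\in\X$ satisfy $\|\partial_ef\|_2\le\kappa\sqrt{2E_*}$ for all unit vectors $e$. Let $A=\alpha I+\beta(I-\omega\otimes\omega)$, where $\alpha,\beta\ge0$ and $|\omega|=1$. Then
$$
\tfrac14(\tr A)\|f\|_4^4\le\kappa\,T_A[f].
$$
\end{lemma}

\begin{proof}
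For $A=I-\omega\otimes\omega$, apply \eqref{aniso} in a frame with $e_3=\omega$. The identity matrix is half the sum of three such projections, and the claim is linear in $A$.
\end{proof}

\subsection{Coercivity on pairs of balls}
From now on $E=E[u_0]$, with $0<E<E_*$ if $\sigma=1$, and implicit constants may depend on $E$.

Let $a_1$ be the even function on $\R$ with $a_1(0)=0$ and $a_1''(r)=\langle r\rangle^{-5/4}$. For $R\ge1$ and $h\in\R^3$, set
$$
a(h)=R^2a_1(|h|/R),\qquad A(h)=D^2a(h),\qquad s(h)=\langle h/R\rangle .
$$
The function $a$ is smooth, and its derivatives of all positive orders are bounded. At $r=|h|/R$, the eigenvalues of $A$ are $a_1''(r)$ in the radial direction and $a_1'(r)/r\ge a_1''(r)$ in the two other directions. Thus $A(h)$ has the form required in Lemma \ref{coer}, and
\begin{equation}\label{weight}
|\nabla a|\lesssim R,\qquad s^{-5/4}I\le A\lesssim s^{-1}I,\qquad|\nabla A|\lesssim R^{-1}s^{-2},\qquad\Delta^2a\le0 .
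\end{equation}
The last inequality follows from
$$
a_1''''+\frac4r\,a_1'''=-\frac54\Big(5+\frac74r^2\Big)\langle r\rangle^{-21/4}.
$$

For $w\in H^1(\R^3;\ell^2)$, let $n=|w|^2$ and $j=\Im(\bar w\cdot\nabla w)$. For a real symmetric matrix $B$, define
$$
G_B(x,x')=n(x')\,t_B[w](x)+n(x)\,t_B[w](x')-2j(x)\cdot Bj(x').
$$
If $B=e\otimes e$, then $G_B\ge0$ by the Cauchy--Schwarz inequality. Hence $G_B$ is pointwise nondecreasing in $B$. The main term of the Morawetz identity will be
$$
\mathcal K_R[w]=\iint\Big(G_{A(x-x')}(x,x')-\frac\sigma2\tr A(x-x')\,n(x)^2n(x')\Big)dx\,dx' .
$$

\begin{lemma}\label{balls}
There are $c>0$ and $R_0\ge1$, depending only on $E$, with the following property. Let $w\in H^1(\R^3;\ell^2)$ satisfy $\|w\|_\op\le1$ and $\|\partial_ew\|_2^2\le2E$ for all unit vectors $e$. Then
$$
\mathcal K_R[w]\ge c\|w\|_4^{64}-\mathcal C_R[w]\qquad\text{for }R\ge R_0,
$$
where $\mathcal C_R[w]\ge0$ and $\displaystyle\int_{R_0}^\infty\mathcal C_R[w]\,\frac{dR}R\lesssim1$.
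\end{lemma}

\begin{proof}
If $\sigma=1$, fix $\kappa$ with $\sqrt{E/E_*}<\kappa<1$. If $\sigma=-1$, we discard the potential term, which is nonnegative, and set $\kappa=0$. Choose $\delta>0$ so that
$$
c_0=(1-\delta)-(1+\delta)^2\kappa>0 .
$$
Fix a smooth $0\le\chi\le1$, supported in the unit ball and equal to $1$ on $B(0,\frac12)$, with $\|\chi\|_2^2\le(1+\delta)\|\chi\|_4^4$. Let $\eps>0$ be small depending on $\delta$ and $\chi$. All these choices depend only on $E$.

\smallskip\noindent\emph{Step 1: freezing the weight.}
Put $\ell(h)=\eps R\,s(h)^{3/4}$. Suppose that $|h-h'|\le2\ell(h)$. Then $s(h')/s(h)$ and $\ell(h')/\ell(h)$ are $1+O(\eps)$. By \eqref{weight}, $|A(h)-A(h')|\lesssim\eps s(h)^{-5/4}$, and hence
\begin{equation}\label{freeze}
(1-C\eps)A(h)\le A(h')\le(1+C\eps)A(h).
\end{equation}

To a pair of centers $(y,y')$ we attach the values $s$, $\ell$, $A$ of these functions at $y-y'$. We also attach
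$$
\chi_y(x)=\chi\Big(\frac{x-y}\ell\Big),\quad\chi_{y'}(x')=\chi\Big(\frac{x'-y'}\ell\Big),\quad m=\int\chi_y^2n,\quad m'=\int\chi_{y'}^2n .
$$
The measure $d\varpi=\|\chi\|_2^{-4}\ell^{-6}\,dy\,dy'$ is symmetric in $(y,y')$.

Fix $x,x'$. If $|x-y|\le\ell$ and $|x'-y'|\le\ell$, then $\ell=(1+O(\eps))\ell(x-x')$. These pairs $(y,y')$ therefore form a set of $\varpi$-measure $O(1)$. Comparing with the constant radius $\ell(x-x')$, we get
\begin{equation}\label{unity}
\begin{aligned}
\int\chi_y(x)^2\chi_{y'}(x')^2\,d\varpi&=1+O_\chi(\eps),\\
\int\chi_y(x)^4\chi_{y'}(x')^2\,d\varpi&=\frac{\|\chi\|_4^4}{\|\chi\|_2^2}+O_\chi(\eps).
\end{aligned}
\end{equation}
For small $\eps$, \eqref{freeze}, \eqref{unity} and the monotonicity of $G_B$ give
\begin{align}
\iint G_{A(x-x')}&\ge(1-\delta)\int\Big(\iint\chi_y(x)^2\chi_{y'}(x')^2G_A\,dx\,dx'\Big)d\varpi,\label{kin}\\
\iint\tr A(x-x')\,n(x)^2n(x')&\le(1+\delta)^2\int(\tr A)\,m'\|\chi_yw\|_4^4\,d\varpi .\label{pot}
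\end{align}

\smallskip\noindent\emph{Step 2: Galilean boosts.}
Let $p=\int\chi_y^2j$ and $f=e^{-ix\cdot p/m}\chi_yw$, with $f=0$ if $m=0$. Define $p'$ and $f'$ in the same way from $y'$. Then $\|f\|_\op\le1$ and
$$
T_B[f]=T_B[\chi_yw]-\frac{p\cdot Bp}m\qquad\text{for every symmetric }B .
$$
Integration by parts gives
$$
\int\chi_y^2\,t_A[w]=T_A[\chi_yw]+\int\chi_y\tr(AD^2\chi_y)\,n .
$$
Since $\frac{m'}mp\cdot Ap+\frac m{m'}p'\cdot Ap'\ge2p\cdot Ap'$, the inner integral in \eqref{kin} is at least
$$
m'T_A[f]+mT_A[f']-Cs^{-1}\ell^{-2}\Big(m'\int_{B(y,\ell)}n+m\int_{B(y',\ell)}n\Big).
$$
By Step 1, the $\varpi$-integral of the last term is
$$
\lesssim\iint\frac{n(x)n(x')}{s(x-x')\,\ell(x-x')^2}\,dx\,dx'\lesssim\int s^{-1}\ell^{-2}mm'\,d\varpi .
$$

By H\"older's inequality and \eqref{LT}, $\|w\nabla\chi_y\|_2\lesssim\ell^{-2/5}$. Therefore
$$
\|\partial_ef\|_2\le\|\partial_e(\chi_yw)\|_2\le\sqrt{2E}+C(\eps R)^{-2/5}.
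$$
If $\sigma=1$ and $R_0$ is large, Lemma \ref{coer} applies to $f$ with our constant $\kappa$. We insert it in \eqref{pot} and use the symmetry of $\varpi$ and \eqref{weight}. For either sign of $\sigma$, the result is
\begin{equation}\label{KP}
\mathcal K_R[w]\ge c_0\mathcal P-C\int s^{-1}\ell^{-2}mm'\,d\varpi,
\end{equation}
where
$$
\mathcal P=\int s^{-5/4}\big(m'\|\nabla f\|_2^2+m\|\nabla f'\|_2^2\big)\,d\varpi .
$$

\smallskip\noindent\emph{Step 3: balls with many particles.}
The system $f$ is supported in a ball of radius $\ell$ and $\|f\|_2^2=m$. So \eqref{LT} and H\"older's inequality give $\|\nabla f\|_2^2\gtrsim\ell^{-2}m^{5/3}$, and likewise for $f'$. The integrand of $\mathcal P$ is thus
$$
\gtrsim s^{-5/4}\ell^{-2}\,mm'\max(m,m')^{2/3}.
$$
Fix $\Lambda=\Lambda(E)$ large. The part of the error in \eqref{KP} on which $\max(m,m')>\Lambda s^{3/8}$ is then at most $\frac{c_0}2\mathcal P$. Let $\mathcal C_R[w]$ be the remaining part of the error, so that
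$$
\mathcal K_R[w]\ge\tfrac{c_0}2\mathcal P-\mathcal C_R[w].
$$

\smallskip\noindent\emph{Step 4: balls with few particles.}
Let $Mn$ be the Hardy--Littlewood maximal function of $n$, so that $m\lesssim\ell^3Mn(y)$ and $m'\lesssim\ell^3Mn(y')$. Write $y-y'=Rh$. Then $s=\langle h\rangle$, $\ell=\eps Rs^{3/4}$ and $R^3=\eps^{-3}s^{-9/4}\ell^3$. The Cauchy--Schwarz inequality in $y$ gives
$$
\mathcal C_R[w]\lesssim\int_{\R^3}s^{-13/4}\int_{\R^3}\ell^{-5}\min\big(\ell^3Mn(y),\,s^{3/8}\big)^2\,dy\,dh .
$$
For fixed $h$ we have $dR/R=d\ell/\ell$. Also
$$
\int_0^\infty\ell^{-5}\min(\ell^3b,b')^2\,\frac{d\ell}\ell\lesssim b^{5/3}(b')^{1/3}\qquad\text{for }b,b'\ge0 .
$$
By the maximal theorem and \eqref{LT},
$$
\int_{R_0}^\infty\mathcal C_R[w]\,\frac{dR}R\lesssim\|Mn\|_{5/3}^{5/3}\int_{\R^3}\langle h\rangle^{-25/8}\,dh\lesssim1 .
$$

\smallskip\noindent\emph{Step 5: the lower bound for $\mathcal P$.}
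Tile $\R^3$ by unit cubes $Q$, and let $q=\max_Q\|w\|_{L^4(Q)}$. We have $\|w\|_{L^4(Q)}\lesssim\|w\|_{L^{10/3}(Q)}+\|\nabla w\|_{L^2(Q)}$. Hence, by \eqref{LT},
$$
\|w\|_4^4\le q^{2/3}\sum_Q\|w\|_{L^4(Q)}^{10/3}\lesssim q^{2/3}.
$$
Let $Q$ attain the maximum. Interpolation with $\|w\|_6\lesssim1$ gives $\int_Qn\gtrsim q^8$.

Consider the pairs $(y,y')$ with both points within $\eps R/4$ of the center of $Q$. They form a set of $\varpi$-measure $\gtrsim1$. For such pairs $s\le2$, and $\chi_y=\chi_{y'}=1$ on $Q$ if $R_0$ is large. Thus $m'\gtrsim q^8$, and \eqref{LT4} gives $\|\nabla f\|_2^2\gtrsim q^{8/3}$. We conclude that $\mathcal P\gtrsim q^{32/3}\gtrsim\|w\|_4^{64}$.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{proofs}

Let $u\ne0$ be a solution as in either theorem. It is global and satisfies \eqref{dir}. For $0<\lambda\le1$, write
$$
P=P_{\le\lambda},\qquad v=Pu,\qquad w=u-v .
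$$
Then $w\in C(\R;H^1)$ and $\|w\|_2\lesssim\lambda^{-1}$. Since the symbol of $1-P$ lies in $[0,1]$, $w(t)$ satisfies the hypotheses of Lemma \ref{balls}. As before, $n=|w|^2$ and $j=\Im(\bar w\cdot\nabla w)$.

\begin{lemma}[Morawetz identity]\label{ident}
Define
$$
\mathcal M(t)=\iint n(x')\,\nabla a(x-x')\cdot j(x)\,dx\,dx' .
$$
Then $|\mathcal M(t)|\lesssim R\lambda^{-3}$, and
$$
\frac d{dt}\mathcal M=\mathcal K_R[w]-\frac12\iint\Delta^2a(x-x')\,n(x)n(x')\,dx\,dx'+O\big(R\lambda\|w\|_2+R\lambda^{2/3}\big).
$$
\end{lemma}

\begin{proof}
The bound on $\mathcal M$ follows from \eqref{weight}. Write $F=F(u)$ and $\mathcal N=F-PF$, so that $i\partial_tw+\Delta w=-\sigma\mathcal N$. Then
\begin{align*}
\partial_tn&=-2\operatorname{div}j-2\sigma\Im(\bar w\cdot\mathcal N),\\
\partial_tj_k&=\tfrac12\partial_k\Delta n-2\sum_l\partial_l\Re(\partial_k\bar w\cdot\partial_lw)+\sigma\Re(\bar w\cdot\partial_k\mathcal N-\bar{\mathcal N}\cdot\partial_kw).
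\end{align*}
Introduce
$$
Y=\nabla a*n,\qquad\Phi=\Delta a*n,\qquad X(x')=\int\nabla a(x-x')\cdot j(x)\,dx,
$$
and the real bilinear form $\mathcal B(f,g)=-\Re\int\bar g\cdot(2Y\cdot\nabla f+\Phi f)$. Integrating by parts and symmetrizing in $(x,x')$, we obtain
\begin{equation}\label{raw}
\frac d{dt}\mathcal M=\iint G_{A(x-x')}-\frac12\iint\Delta^2a\;n(x)n(x')+\sigma\mathcal B(w,\mathcal N)-2\sigma\int X\Im(\bar w\cdot\mathcal N).
\end{equation}
To justify this, replace $w$ and $\mathcal N$ by $P_{\le N}w$ and $P_{\le N}\mathcal N$, and let $N\to\infty$. Every term in \eqref{raw} is continuous in $(w,\mathcal N)\in H^1\times L^2$.

We collect some bounds. From \eqref{weight},
$$
\|Y\|_\infty\lesssim R\|w\|_2^2,\qquad\|X\|_\infty\lesssim R\|w\|_2,\qquad|\Phi|\lesssim R\,|x|^{-1}*n .
$$
We split the last convolution at radius $\lambda^{-5/3}$ and use $\|n\|_{5/3}\lesssim1$ and $\|n\|_1\lesssim\lambda^{-2}$. This gives $\|\Phi\|_\infty\lesssim R\lambda^{-1/3}$. For a bounded scalar function $b$, \eqref{pauli} and \eqref{LT} give
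\begin{gather*}
\|F\|_{10/9}\lesssim1,\qquad\|v\|_{10}\le\|v\|_{10/3}^{1/3}\|v\|_\infty^{2/3}\lesssim\lambda,\\
\|P(bw)\|_{10}\le\|P(bw)\|_2^{1/5}\|P(bw)\|_\infty^{4/5}\lesssim\lambda\|b\|_\infty .
\end{gather*}
A derivative on $v$ or on $P(bw)$ gives one more factor of $\lambda$.

Since $\Im(\bar u\cdot F)=0$, we have $\Im(\bar w\cdot\mathcal N)=-\Im(\bar v\cdot F)-\Im(\bar w\cdot PF)$. So the last term in \eqref{raw} is
$$
\lesssim\|F\|_{10/9}\big(\|X\|_\infty\|v\|_{10}+\|P(Xw)\|_{10}\big)\lesssim R\lambda\|w\|_2 .
$$
Next,
$$
\mathcal B(w,\mathcal N)=\mathcal B(u,F)-\mathcal B(v,F)-\mathcal B(w,PF).
$$
Because $\operatorname{div}Y=\Phi$,
$$
\mathcal B(w,PF)=-\Re\int\bar F\cdot\big(2\operatorname{div}P(Yw)-P(\Phi w)\big).
$$
Therefore
$$
|\mathcal B(v,F)|+|\mathcal B(w,PF)|\lesssim\lambda^2\|Y\|_\infty+\lambda\|\Phi\|_\infty\lesssim R\lambda\|w\|_2+R\lambda^{2/3},
$$
where we used $\lambda\|w\|_2\lesssim1$. Finally, $\big||u|^4-|w|^4\big|\lesssim|v|(|u|^3+|w|^3)$, so
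$$
\mathcal B(u,F)=-\frac12\int\Phi|u|^4=-\frac12\int\Phi n^2+O(R\lambda^{2/3}).
$$
Inserting these estimates in \eqref{raw} proves the lemma.
\end{proof}

\begin{proposition}[Morawetz estimate]\label{mor}
For every time interval $I$ of sufficiently large length,
$$
\frac1{|I|}\int_I\|u(t)\|_4^{64}\,dt\lesssim\frac1{\log\log|I|},
$$
with a constant depending only on $E$.
\end{proposition}

\begin{proof}
We have $\|v\|_4^4\le\|v\|_\infty^{2/3}\|v\|_{10/3}^{10/3}\lesssim\lambda$, so $\|u\|_4^{64}\lesssim\|w\|_4^{64}+\lambda^{16}$. Combine Lemma \ref{ident}, the sign of $\Delta^2a$ and Lemma \ref{balls}, and integrate over $I$. For $R\ge R_0$ and $\lambda\le1$, this gives
\begin{equation}\label{prelim}
\frac1{|I|}\int_I\|u\|_4^{64}\,dt\lesssim\frac{R\lambda^{-3}}{|I|}+R\lambda^{2/3}+\frac1{|I|}\int_I\big(\mathcal C_R[w]+R\lambda\|w\|_2\big)\,dt .
\end{equation}
By Plancherel's theorem, at each time
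$$
\int_0^\infty\lambda^2\|P_{>\lambda}u\|_2^2\,\frac{d\lambda}\lambda\lesssim\|\nabla u\|_2^2\lesssim1 .
$$
Let $H,H'\ge1$. We average \eqref{prelim} over $R\in[R_0,R_0e^H]$ and $\lambda\in[e^{-2H'},e^{-H'}]$, with respect to $dR/R$ and $d\lambda/\lambda$. By Lemma \ref{balls}, the average of $\mathcal C_R[w]$ is $O(1/H)$. By the Cauchy--Schwarz inequality, the average of $\lambda\|w\|_2$ is $O(1/\sqrt{H'})$. Hence
$$
\frac1{|I|}\int_I\|u\|_4^{64}\,dt\lesssim\frac1H+e^H\Big(\frac1{\sqrt{H'}}+\frac{e^{6H'}}{|I|}\Big).
$$
Take $H'=\frac1{12}\log|I|$ and $H=\frac14\log H'$.
\end{proof}

\begin{proposition}[Energy evacuation]\label{evac}
For all $\eta,\tau>0$ there is $L=L(\eta,\tau,E)$ such that every time interval of length $L$ contains an interval of length $\tau$ on which \eqref{cond} holds.
\end{proposition}

\begin{proof}
Take $L=k\tau$ with $k$ a large integer, and cut the interval into $k$ equal pieces. By Proposition \ref{mor}, on one piece $I$ the mean of $\|u\|_4^{64}$ is $O(1/\log\log L)$. H\"older's inequality gives
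$$
\int_I\|u\|_4^3\,dt\lesssim\tau(\log\log L)^{-3/64},
$$
so \eqref{cond} holds once $k$ is large.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
By Lemma \ref{trap}, $u$ is global and $\|\nabla u\|_2^2\le6E$. Take $\eta$ and $\tau$ from Lemma \ref{crit}, and then $L$ from Proposition \ref{evac}. Lemma \ref{crit} shows that $u$ scatters forward in time and that $\|\nabla u\|_{V([0,\infty))}\le C(E)$. The same argument applied to $\bar u(-t)$ covers negative times. Lemma \ref{transfer} with the admissible pairs $(4,3)$ and $(10,\frac{30}{13})$, together with Sobolev embedding, gives \eqref{bound}.

Suppose finally that $\|u_0\|_2<\infty$. H\"older's inequality gives
$$
\|F(u)\|_{L^{10/7}_{t,x}}\le\|u\|_{L^{10}_{t,x}}\|u\|_{L^{10/3}_{t,x}}^2 .
$$
Split $\R$ into finitely many intervals on which $\|u\|_{L^{10}_{t,x}}$ is small in terms of $\|u_0\|_2$. On each of them, the Strichartz estimate and a continuity argument give $\|u\|_{L^{10/3}_{t,x}}\lesssim\|u_0\|_2$. Thus $F(u)\in L^{10/7}_{t,x}(\R\times\R^3)$, and \eqref{duhamel} shows that $e^{-it\Delta}u(t)$ converges in $L^2$ as $t\to\pm\infty$.
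\end{proof}

\end{document}
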